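\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\Baire}{\mathcal N}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\Pind}{\Pi^1_1\text{-}\mathsf{IND}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\tleq}{\trianglelefteq}
\newcommand{\tle}{\vartriangleleft}
\newcommand{\co}{\complement}
\newcommand{\dual}[1]{\check{#1}}

\begin{document}

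\title[A short proof of Borel Wadge determinacy]{A short proof of the classification of Borel Wadge classes and of Borel Wadge determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the separation theorem of Louveau and Saint-Raymond, of the classification of Borel Wadge classes by class descriptions, and of Borel Wadge determinacy. The first is proved in $\ATR$ and the other two in $\ATR+\Pind$, the systems used by Day, Greenberg, Harrison-Trainor and Turetsky. The two main transfinite constructions in their proof are replaced by searches through well-founded trees, which treat successor and limit levels alike.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For subsets $A$ and $B$ of Baire space $\Baire=\w^\w$, write $A\le_W B$ if $A=g^{-1}[B]$ for a continuous~$g$. The sets $A\le_W B$ make up the \emph{Wadge class} of~$B$. In the game $G_L(A,B)$, players I and~II take turns playing the digits of reals $x$ and~$y$, with I going first, and II wins when $x\in A\iff y\in B$. Wadge~\cite{Wadge} used the determinacy of these games to order and describe the Wadge classes of Borel sets; see also Louveau~\cite{Louveau}. Borel determinacy supplies what is needed, but it lies far beyond second-order arithmetic~\cite{Friedman}.

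Louveau and Saint-Raymond~\cite{LSR87,LSR88} showed how to do without it. A closed game compares any described class with any Borel set, and an analysis of the ambiguous classes $\Gamma\cap\dual\Gamma$ then shows that no class has been missed. Day, Greenberg, Harrison-Trainor and Turetsky~\cite{DGHT,BSL} carried out this plan with Montalb\'an's true stages~\cite{Montalban}, and obtained the following theorems. Class descriptions and names are defined in Section~\ref{sec:classes}.

\begin{theorem}[$\ATR$]\label{thm:separation}
Let $\Gamma$ be a class description, let $A\in\Gamma$, and let $B_0,B_1$ be disjoint analytic sets. At least one of the following holds.
\begin{enumerate}
\item There is a contraction $g$ with $g[A]\subseteq B_1$ and $g[A^\co]\subseteq B_0$.
\item There is a set $D\in\Gamma$ with $B_0\subseteq D\subseteq B_1^\co$. It has a name hyperarithmetic in~$\Gamma$, the given name for~$A$, and the codes for $B_0$ and~$B_1$.
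\end{enumerate}
\end{theorem}

\begin{theorem}[$\ATR+\Pind$]\label{thm:main}
Let $A$ be a Borel set.
\begin{enumerate}
\item For every Borel set $B$, the game $G_L(A,B)$ is determined.
\item The Wadge class of $A$ is $\Gamma$ or $\Gamma\cap\dual\Gamma$, for an acceptable description~$\Gamma$ which is hyperarithmetic in the code for~$A$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof of both theorems, in the same systems. We quote only the standard facts listed in Section~\ref{sec:prelim}. There are four simplifications.

The first concerns the hard half of Theorem~\ref{thm:separation}, which extracts a separating set from a winning strategy for~I. In~\cite{DGHT,BSL} one constructs ``correct'' positions by transfinite induction, with the help of the further notions of strong correctness and correctness above a string. We use instead the fact that II's surviving positions form a well-founded tree. Start anywhere, and keep passing to an extension which overturns the current position at the lowest possible level. This search stops, and it stops at the position we need (Section~\ref{sec:separation}).

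The second concerns the ambiguous classes. The analysis in~\cite{DGHT} has a successor case, generalising the Hausdorff--Kuratowski theorem, and a limit case, generalising Wadge's theorem on $\boldsymbol\Delta^0_\lambda$. It also needs descriptions with ordinal counters, and a transfinite recursion that removes the counters again. One decision tree does all of this work (Lemma~\ref{lem:decision}).

Third, we minimise over sets instead of over classes. This shows at once that every Borel set, self-dual or not, is Lipschitz equivalent to a canonical one, and both parts of Theorem~\ref{thm:main} follow (Section~\ref{sec:determinacy}). Finally, we read true stages directly off a Borel code, by a finite recursion. No Turing jumps are involved, so there is nothing to translate between oracles (Section~\ref{sec:truestages}).

Much is retained from earlier work. The plan and the use of a closed game are due to Louveau and Saint-Raymond. From~\cite{DGHT} we take the form of the descriptions and of the game, the induction along the leftmost branch in Proposition~\ref{prop:ambiguous}, the contractions to universal sets, and the use of $\Pi^1_1$ dependent choice. Our stable positions are a modification of their correct strings. Names are close to the flowcharts of Kihara and Sasaki~\cite{KS}. Nested tree relations like those of Proposition~\ref{prop:TS} go back to Debs and Saint Raymond~\cite{DSR} and to Montalb\'an~\cite{Montalban}, and the device that takes them through limit levels is due to Greenberg and Turetsky~\cite{GT}. Lemma~\ref{lem:MM} is the Martin--Monk argument.

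\section{Preliminaries}\label{sec:prelim}

\subsection{Reductions}
We write $\s\preceq\tau$ for extension of strings, $\s\prec\tau$ for proper extension, and $\s\tau$ for concatenation. The \emph{cylinder} $[\s]$ is the set of reals extending~$\s$, and $A/\s=\{x:\s x\in A\}$.

A function $g\colon\Baire\to\Baire$ is \emph{Lipschitz} if $x\rest n$ determines $g(x)\rest n$, and is a \emph{contraction} if $x\rest n$ determines $g(x)\rest(n+1)$. The corresponding reducibilities are $\le_L$ and~$\le_c$. So II has a winning strategy in $G_L(A,B)$ iff $A\le_L B$, and I has one iff $B^\co\le_c A$. Composing a contraction with a Lipschitz function, in either order, gives a contraction. Since a contraction has a fixed point, $A^\co\le_c A$ never holds.

\subsection{The formal setting}
We work in $\ATR$ unless $\Pind$ (induction on~$\w$ for $\Pi^1_1$ formulas) is mentioned. A construction is \emph{explicit} if a fixed arithmetical formula defines its output from its input. We use the following facts.

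\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:AC} $\Sigma^1_1$ choice holds. Hence $\Sigma^1_1$ and $\Pi^1_1$ are closed under number quantifiers, and $\Delta^1_1$ sets of numbers exist \cite[V.8, VIII.3]{Simpson}.
\item\label{F:hyp} The sets of numbers hyperarithmetic in~$r$ are the $\Delta^1_1(r)$ ones. They have a $\Pi^1_1(r)$ set of indices, on which decoding is $\Delta^1_1(r)$. If $\varphi$ is $\Pi^1_1$, then so is ``$\varphi(X)$ holds for some $X$ hyperarithmetic in~$r$'' \cite[VIII.3]{Simpson}.
\item\label{F:open} Games closed for II are determined. The usual proof \cite[V.8]{Simpson} shows that if I wins, then he has a winning strategy hyperarithmetic in the game. That a given strategy wins for II is an arithmetical statement.
\item\label{F:BP} Borel sets have the property of Baire \cite{DFSW}.
\item\label{F:DC} Assume $\Pind$. If a $\Pi^1_1$ relation on a nonempty $\Pi^1_1$ set of numbers has no minimal element, then it has an infinite descending sequence \cite[VIII.4.10]{Simpson}.
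\end{enumerate}

\subsection{Borel codes}
Fix a countable well-ordering~$\eta$, long enough for the sets under discussion. Ordinals are elements of~$\eta$. We put an extra element $\infty$ on top, and set $\infty+1=\infty$.

A \emph{presentation} is a countable family of subsets of~$\Baire$, called \emph{facts}. Each fact is identified with a natural number and has an ordinal \emph{rank}. The facts of rank~$0$ are the cylinders, each listed once. A fact of positive rank comes with a set of facts of smaller rank, its \emph{objections}, and is the complement of their union. A fact is \emph{true} of~$x$ if it contains~$x$. For each~$x$, the set of facts true of~$x$ exists by arithmetical transfinite recursion.

For $\xi\ge1$, a $\bSigma^0_\xi$ set is given as a union of facts of rank ${<\xi}$. This is the usual Borel hierarchy, and countably many codes can be merged into one presentation. The class $\bSigma^0_\xi$ is closed under countable unions, finite intersections and continuous preimages, and it has a universal set. Any sequence of $\bSigma^0_\xi$ sets can be \emph{reduced}, that is, shrunk to pairwise disjoint $\bSigma^0_\xi$ sets with the same union. The usual proofs \cite[\S22]{Kechris} are explicit operations on codes. Analytic sets are given as projections of trees on $\w\times\w$. From a code for a Borel set~$B$ we explicitly obtain such trees for $B$ and for~$B^\co$.

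\section{Described classes}\label{sec:classes}

\subsection{Descriptions and names}
A description is the shape of a decision procedure, and a name fills in its tests.

\begin{definition}
A \emph{class description} $\Gamma$ is a nonempty well-founded subtree of $\w^{<\w}$ in which every non-leaf $u$ has all the children $un$, $n\in\w$. Each leaf has a \emph{label}, $0$ or~$1$. Each node $u$ has a \emph{level} $\xi_u\ge1$, which is $\infty$ exactly when $u$ is a leaf, and levels do not decrease along branches. The child $u0$ is the \emph{default}.

A \emph{$\Gamma$-name} gives, for each non-leaf~$u$, pairwise disjoint $\bSigma^0_{\xi_u}$ sets $C_{un}$ for $n\ge1$. It leads each $x\in\Baire$ from the root to a leaf $\ell(x)$: from~$u$ it goes to $un$ if $x\in C_{un}$, and to $u0$ if there is no such~$n$. The set named is $\{x:\ell(x)\text{ has label }1\}$.
\end{definition}

We also write $\Gamma$ for the class of sets that have a $\Gamma$-name. These sets are Borel, and $\Gamma$ is closed under continuous preimages. We write $o(\Gamma)$ for the level of the root, and $\Gamma_u$ for the description above~$u$; the $\Gamma_n$ are the \emph{children} of~$\Gamma$. Flipping all labels gives the \emph{dual}~$\dual\Gamma$, which describes the complements. The one-node descriptions are denoted by $0$ and~$1$.

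We call $\Gamma$ \emph{acceptable} if $\Gamma_{un}\subseteq\dual\Gamma_{u(n+1)}$ for all non-leaf~$u$ and all~$n$; see Remark~\ref{rmk:effective} for the effective form of this condition. Our level $1+\xi$ is the level~$\xi$ of~\cite{DGHT}.

\subsection{Gluing and universal sets}
Say that $B$ \emph{is $\Gamma$ on~$X$} if $B$ agrees on~$X$ with a set in~$\Gamma$. In the next lemma the hypotheses are understood to come with a sequence of names, and the resulting name is explicit.

\begin{lemma}\label{lem:glue}
Let $B$ and $X$ be Borel, and let $V$ be the union of $\bSigma^0_\xi$ sets $V_m$.
\begin{enumerate}
\item If $\xi\le o(\Gamma)$ and $B$ is $\Gamma$ on each $X\cap V_m$, then $B$ is $\Gamma$ on $X\cap V$.
\item Suppose that $\xi=o(\Gamma)$, that $B$ is $\Gamma_0$ on $X\setminus V$, and that $B$ is $\Gamma_{n(m)}$ on each $X\cap V_m$, where $n(m)\ge1$. Then $B$ is $\Gamma$ on~$X$.
\end{enumerate}
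\end{lemma}

\begin{proof}
Reduce the $V_m$, so that they are disjoint. For~(a), given names $(C^m_{un})$, put $C_{un}=\bigcup_m V_m\cap C^m_{un}$. For~(b), put $C_n=\bigcup\{V_m:n(m)=n\}$ at the root. Use the given name above the default child, and the names supplied by~(a) above the other children.
\end{proof}

\begin{lemma}\label{lem:universal}
There is an explicit set $U_\Gamma\in\Gamma$, with $U_{\dual\Gamma}=U_\Gamma^\co$, such that every $A\in\Gamma$ reduces to $U_\Gamma$ by a contraction explicit in a name for~$A$. Consequently $U_\Gamma\notin\dual\Gamma$.
\end{lemma}

\begin{proof}
Let $\langle z,x\rangle=z(0)x(0)z(1)x(1)\cdots$, and view $z$ as a family of reals $z_{un}$. Let $C_{un}$ consist of the $\langle z,x\rangle$ such that $(z_{un},x)$ is in the universal $\bSigma^0_{\xi_u}$ set. Reduce these sets for each~$u$, and let $U_\Gamma$ be the set named. Every $\Gamma$-name is a $z$-section of this one, since reduction does not alter sections that are already disjoint. The map $x\mapsto\langle z,x\rangle$ is a contraction. Finally, $U_\Gamma\in\dual\Gamma$ would give $U_\Gamma^\co\le_c U_\Gamma$.
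\end{proof}

\subsection{True stages}
The leaf $\ell(x)$ can be guessed from finite initial segments of~$x$. Informally, $\s\tleq_\xi\tau$ will mean that $\tau$ upholds all of $\s$'s guesses below level~$\xi$. We write $\tle_\xi$ for the strict relation. Two distinct leaves \emph{split at} their longest common initial segment.

\begin{proposition}\label{prop:TS}
Given a $\Gamma$-name, we can explicitly define relations $\tleq_\xi$ on $\w^{<\w}$ for $1\le\xi\le\infty$, and for each string~$\s$ a leaf $\ell(\s)$ and a finite set $L(\s)$ of ordinals, with the following properties.
\begin{enumerate}[label=\textup{(TS\arabic*)}]
\item\label{TS:order} Each $\tleq_\xi$ is a partial ordering, $\tleq_1$ is $\preceq$, and the relations shrink as $\xi$ grows.
\item\label{TS:break} If $\s\preceq\tau$ and $\s\ntrianglelefteq_\infty\tau$, then there is a largest $\beta$ with $\s\tleq_\beta\tau$, and $\beta\in L(\s)$.
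\item\label{TS:club} If $\s\preceq\rho\tleq_\xi\tau$ and $\s\tleq_{\xi+1}\tau$, then $\s\tleq_{\xi+1}\rho$.
\item\label{TS:leaf} If $\s\tleq_\xi\tau$ and the leaves $\ell(\s),\ell(\tau)$ split at~$u$, then $\xi_u\ge\xi$; and if $\xi_u=\xi$, then $u0\preceq\ell(\s)$. In particular, $\s\tleq_\infty\tau$ implies $\ell(\s)=\ell(\tau)$.
\item\label{TS:true} Every $x$ has initial segments $\s_0\prec\s_1\prec\cdots$ such that $\ell(\s_k)=\ell(x)$ and the $\tle_\infty$-predecessors of $\s_k$ are exactly $\s_0,\dots,\s_{k-1}$.
\end{enumerate}
\end{proposition}

The proof is independent of the next three sections, and we give it in Section~\ref{sec:truestages}.

\section{The separation theorem}\label{sec:separation}

We prove Theorem~\ref{thm:separation}. Fix a $\Gamma$-name for~$A$, and apply Proposition~\ref{prop:TS} to it. Let $B_i$ be the projection of the tree~$T_i$.

\subsection{The game}
Player I builds $x$, and II builds $y$ and~$w$. At the start of round~$n$, player~I has played $\s=x\rest n$, and II plays the pair $(y(n),w(n))$. Let $n_0<\dots<n_{k-1}=n$ be the lengths of the strings $\rho\tleq_\infty\s$, and let $i$ be the label of $\ell(\s)$. Player~II loses immediately unless
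\[
\bigl(y\rest k,\ \langle w(n_0),\dots,w(n_{k-1})\rangle\bigr)\in T_i .
\]
Then I plays $x(n)$. Player II wins if she never loses. The game is closed for~II, so it is determined.

\subsection{A winning strategy for II}
Such a strategy gives a contraction $x\mapsto y$. Let $i$ be the label of $\ell(x)$, and take the strings $\s_k$ from \ref{TS:true}. The tests in the rounds $|\s_k|$ show that $(y,\langle w(|\s_k|):k\in\w\rangle)$ is a path through~$T_i$. So $y\in B_i$, and alternative~(a) holds.

\subsection{A winning strategy for I}
Fix such a strategy. We will explicitly define from it a name for a separating set, which suffices by~\ref{F:open}.

A \emph{position} is a finite sequence $p$ of moves of~II along which she has not lost against this strategy. The positions form a well-founded tree~$S$. Let $\s_p$ be the string of I's replies, so $|\s_p|=|p|$. Put $\ell(p)=\ell(\s_p)$ and $L(p)=L(\s_p)$, and write $p\tleq_\xi q$ if $p\preceq q$ and $\s_p\tleq_\xi\s_q$. Properties \ref{TS:order}--\ref{TS:leaf} hold for positions. For $y\in\Baire$, let $S_y$ be the tree of positions whose first coordinates follow~$y$.

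The idea is to find a position in $S_y$ from which II can always get I to return to his current guess. If that guess has label~$i$, then $y\notin B_i$, since otherwise II could survive forever by playing a witness.

\begin{definition}
A position $q$ \emph{overturns} $p$ \emph{at level} $\beta<\infty$ if $p\tle_\beta q$, and no $r$ with $p\preceq r\prec q$ satisfies $r\tleq_{\beta+1}q$.

By recursion on $\xi$, call $p$ \emph{$\xi$-stable for~$y$} if $p\in S_y$ and there is no $\beta<\xi$ such that $p$ is overturned at level~$\beta$ by a position $\beta$-stable for~$y$.
\end{definition}

By \ref{TS:break}, $p$ can only be overturned at the finitely many levels in $L(p)$. So the set of $y$ for which $p$ is $\xi$-stable is, by recursion, either a cylinder or a $\bPi^0_\beta$ set, where $\beta$ is the largest element of $L(p)$ below~$\xi$. In either case it is $\bSigma^0_\xi$, explicitly.

Fix $y$, and omit ``for $y$''. For $p\in S_y$, let $\gamma(p)$ be the least $\beta$ such that a $\beta$-stable position overturns $p$ at level~$\beta$, or $\infty$ if there is none. Thus $p$ is $\xi$-stable iff $\xi\le\gamma(p)$.

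A \emph{trail} is a sequence $q_0\prec\dots\prec q_k$ in $S_y$ such that, writing $\gamma_j=\gamma(q_j)$, we have $\gamma_k=\infty$, and for $j<k$ the position $q_{j+1}$ is $\gamma_j$-stable and overturns $q_j$ at level~$\gamma_j$. Since $S$ is well-founded, \emph{every position in $S_y$ begins a trail}.

\begin{lemma}\label{lem:trail}
In a trail:
\begin{enumerate}
\item $\gamma_0\le\dots\le\gamma_k$, and $q_j\tleq_{\gamma_j}q_k$ for all~$j$;
\item if $j>0$ and $r\tle_{\gamma_{j-1}+1}q_j$, then $r\tle_{\gamma_0+1}q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $q_{j+1}$ is $\gamma_j$-stable and $q_j\tleq_{\gamma_j}q_{j+1}$. In~(b), we have $r\prec q_{j-1}$, since $q_j$ overturns $q_{j-1}$ at level $\gamma_{j-1}$. So $r\tle_{\gamma_{j-1}+1}q_{j-1}$ by \ref{TS:club}. If $j>1$, use $\gamma_{j-2}\le\gamma_{j-1}$ and repeat.
\end{proof}

\begin{lemma}\label{lem:return}
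Let $p$ be $\infty$-stable, and let $q_0,\dots,q_k$ be a trail in which $q_0$ extends $p$ by one move. Then $p$ is the longest $\tle_\infty$-predecessor of~$q_k$.
\end{lemma}

\begin{proof}
Put $\gamma_{-1}=1$. By Lemma~\ref{lem:trail}(b), and trivially if $j=0$,
\[
r\tle_{\gamma_{j-1}+1}q_j\ \text{ implies }\ r\preceq p. \tag{$\dagger$}
\]
It remains to show, by induction on~$j$, that $p\tleq_{\gamma_j}q_j$. By the induction hypothesis, and trivially if $j=0$, we have $p\tleq_{\gamma_{j-1}}q_j$. If the claim fails, the largest $\beta$ with $p\tleq_\beta q_j$ satisfies $\gamma_{j-1}\le\beta<\gamma_j$. Then $q_j$ is $\beta$-stable, and by $(\dagger)$ it overturns $p$ at level~$\beta$. This contradicts the stability of~$p$.
\end{proof}

Call a position a \emph{$\xi$-root} if it is $\xi$-stable and has no $\tle_{\xi+1}$-predecessor.

\begin{lemma}\label{lem:root}
If $p$ is an $\infty$-root and $\ell(p)$ has label~$i$, then $y\notin B_i$.
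\end{lemma}

\begin{proof}
Suppose that $(y,v)$ is a path through $T_i$. We build $\infty$-stable positions $p=p_0,p_1,\dots$ such that the $\tle_\infty$-predecessors of $p_k$ are exactly $p_0,\dots,p_{k-1}$. At $p_k$, let II play $(y(|p_k|),v(k))$. Since $\ell(p_k)=\ell(p)$, the test in this round is whether $(y\rest(k+1),v\rest(k+1))\in T_i$, so she does not lose. Let $p_{k+1}$ be the end of a trail from the resulting position. It has the required predecessors, by Lemma~\ref{lem:return} and \ref{TS:club}. We obtain an infinite branch of~$S$, which is impossible.
\end{proof}

We now define the separating set. For non-leaf $u$ and $n\ge1$, let
\[
D_{un}=\{y:\text{some $\xi_u$-root $q$ for $y$ has } un\preceq\ell(q)\}.
\]
This set is $\bSigma^0_{\xi_u}$. Reducing the sets $D_{un}$ for each~$u$ gives a $\Gamma$-name. Let $D$ be the set that it names.

\begin{lemma}\label{lem:leaf}
If this name leads $y$ to the leaf~$s$, then $\ell(q)=s$ for some $\infty$-root~$q$.
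\end{lemma}

\begin{proof}
Write $s=t0\cdots0$, where $t$ is empty or has a nonzero last entry. If $t$ is empty, let $\beta=1$ and let $q_0$ be the empty position. Otherwise, let $\beta$ be the level of the parent of~$t$, and let $q_0$ witness that $y\in D_t$. In both cases $q_0$ is a $\beta$-root and $t\preceq\ell(q_0)$.

Take a trail $q_0,\dots,q_k=q$. As $\gamma_0\ge\beta$, the position $q_0$ has no $\tle_{\gamma_0+1}$-predecessor. By Lemma~\ref{lem:trail}(b), $q$ is an $\infty$-root. Moreover, for $\beta\le\xi<\infty$, the first $q_j$ with $\gamma_j>\xi$ is a $\xi$-root, by the same lemma, and it satisfies $q_j\tleq_{\xi+1}q$.

Suppose that $\ell(q)$ and $s$ split at~$u$. We claim that $\xi_u\ge\beta$ and $u0\preceq s$. This is clear if $t\preceq u$. If $u\prec t$, then $\xi_u\le\beta$, and $\ell(q_0)$ and $\ell(q)$ also split at~$u$; since $q_0\tleq_\beta q$, the claim follows from \ref{TS:leaf}.

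So $un\preceq\ell(q)$ for some $n\ge1$. Take a $\xi_u$-root $q_j\tleq_{\xi_u+1}q$. By \ref{TS:leaf}, $un\preceq\ell(q_j)$, so $y\in D_{un}$. But then the name would not lead $y$ to~$u0$.
\end{proof}

By Lemmas~\ref{lem:root} and~\ref{lem:leaf}, $y\in D$ implies $y\notin B_1$, and $y\notin D$ implies $y\notin B_0$. This proves Theorem~\ref{thm:separation}. \qed

\subsection{Consequences}
For Borel $B$, let $G_\Gamma(B)$ be the game above for $A=U_\Gamma$, $B_1=B$ and $B_0=B^\co$. A winning strategy for~II gives $U_\Gamma\le_cB$, and a winning strategy for~I explicitly gives a $\Gamma$-name for~$B^\co$.

\begin{corollary}\label{cor:compare}
\leavevmode
\begin{enumerate}
\item Exactly one of $U_\Gamma\le_c B$ and $B\in\dual\Gamma$ holds. For any two descriptions, exactly one of $\Lambda\subseteq\Theta$ and $\dual\Theta\subseteq\Lambda$ holds.
\item The relation $B\in\Gamma$ is $\Pi^1_1$, and the relation $\Lambda\subseteq\Theta$ is $\Delta^1_1$, on codes for Borel sets and descriptions.
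\item Given sequences of Borel sets $A_m$ and descriptions $\Theta_m$ with $A_m\in\Theta_m$, there is a sequence of $\Theta_m$-names for the $A_m$ which is hyperarithmetic in the given sequences.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The two alternatives are incompatible because $U_\Gamma\notin\dual\Gamma$. For the second statement take $\Gamma=\dual\Theta$ and $B=U_\Lambda$.
(b) We have $B\in\Gamma$ iff II has no winning strategy in $G_\Gamma(B^\co)$. So $\Lambda\subseteq\Theta$, which says that $U_\Lambda\in\Theta$, is $\Pi^1_1$. By~(a), so is its negation.
(c) Apply \ref{F:open} to the game in which II chooses $m$ and the players then play $G_{\Theta_m}(A_m^\co)$.
\end{proof}

From now on we use (c) without comment to supply the names in Lemma~\ref{lem:glue}.

\section{The ambiguous classes}\label{sec:ambiguous}

\subsection{Balanced descriptions}
Write $\Lambda<\Gamma$ if $\Lambda\subseteq\Gamma\cap\dual\Gamma$. This relation is unchanged if either side is replaced by its dual.

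\begin{definition}
A description $\Gamma$ is \emph{balanced} if for every non-leaf $u$ and every $n\ge0$ there is some $m\ge1$ such that $\Gamma_{um}=\dual\Gamma_{un}$ as labelled trees.

For descriptions $\Theta_0,\Theta_1,\dots$ of level ${\ge\xi}$, let $[\Theta_0,\Theta_1,\dots]_\xi$ be the description of level~$\xi$ whose default child is $\Theta_0$ and whose other children are $\Theta_0,\dual\Theta_0,\Theta_1,\dual\Theta_1,\dots$. A finite list is first made infinite by repetition.
\end{definition}

If the $\Theta_n$ are balanced then so is $[\Theta_0,\Theta_1,\dots]_\xi$. For example, $[0,1]_\xi$ is a balanced description of $\bSigma^0_\xi$. If $\Gamma$ is balanced, then every child of~$\Gamma$, and its dual, occurs as a non-default child of both $\Gamma$ and~$\dual\Gamma$. In particular $\Gamma_n<\Gamma$.

The aim of this section is the following.

\begin{proposition}[$\ATR+\Pind$]\label{prop:ambiguous}
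Let $\Gamma$ be balanced and let $B\in\Gamma\cap\dual\Gamma$. There are open sets $V_m$ covering $\Baire$ and balanced descriptions $\Lambda_m<\Gamma$ such that $B$ is $\Lambda_m$ on~$V_m$. These sequences, and the names, can be taken hyperarithmetic in $\Gamma$ and the code for~$B$.
\end{proposition}

\subsection{Decision trees}
The main step is to lower the level of a cover. To find a member of a $\bSigma^0_\zeta$ cover that contains~$x$, we ask about the facts in its code one at a time. Each question has level ${<\zeta}$, and finitely many answers always suffice.

\begin{lemma}\label{lem:decision}
Let $1\le\xi<\zeta=o(\Gamma)<\infty$. Suppose that $\bSigma^0_\zeta$ sets $V_m$ cover~$\Baire$, and that $B$ is $\Lambda_m$ on $X\cap V_m$, where each $\Lambda_m<\Gamma$ is balanced and has level ${\ge\zeta}$. Then $B$ is $\Lambda$ on~$X$, for some balanced $\Lambda<\Gamma$ of level ${\ge\xi}$. The description and the name are explicit in the data.
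\end{lemma}

\begin{proof}
Write each $V_m$ as a union of facts from one presentation, all of whose ranks are ${<\zeta}$. Call the facts in these unions \emph{decisive}. A \emph{question} is a list of one of two kinds: all the cylinders of one length, or a fact of positive rank followed by its objections. In either case the first member is the complement of the union of the others. Enumerate the questions as $Q_0,Q_1,\dots$. Choose $\xi\le\delta_0\le\delta_1\le\cdots$, all below~$\zeta$, so that the members of $Q_k$ other than the first have rank ${<\delta_k}$. (For the question about a fact~$a$, it suffices that $\delta_k$ be at least the rank of~$a$.)

A \emph{record} is a sequence $a_0,a_1,\dots$ with $a_i\in Q_i$. A \emph{clash} is a pair of disjoint cylinders, or a fact together with one of its objections. A finite record is \emph{finished} if it contains a decisive fact or a clash.

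The tree of unfinished records is well-founded. Indeed, take an infinite record with no clash. Its cylinders determine a real~$x$, and a cylinder is on the record iff it is true of~$x$. A fact of positive rank is on the record iff none of its objections is. By induction on rank, the record consists of exactly the facts true of~$x$. One of these is decisive.

We attach a description $\Lambda^e$ to each record~$e$ that is unfinished or minimal finished. If $e$ is finished and contains a decisive fact from~$V_m$, let $\Lambda^e=\Lambda_m$, for the least such~$m$. If $e$ is finished only because of a clash, let $\Lambda^e=\Lambda_0$. If $e$ is unfinished and has length~$k$, let
\[
\Lambda^e=[\Lambda^{ea}:a\in Q_k]_{\delta_k}.
\]
Let $\Lambda$ be the description attached to the empty record. It is balanced and has level $\delta_0\ge\xi$.

To obtain a name, at an unfinished $e$ of length~$k$ reduce the members $a$ of $Q_k$ other than the first to disjoint $\bSigma^0_{\delta_k}$ sets, and let each lead to the child $\Lambda^{ea}$. The remaining non-default children receive the empty set. Every $x$ is then led to a finished record all of whose entries are true of~$x$. This record has no clash, so it has been assigned some $\Lambda_m$ with $x\in V_m$, and we continue with the given $\Lambda_m$-name. So $B$ is $\Lambda$ on~$X$.

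Finally, take any set $C\in\Lambda$, with a name. Every point is led to one of the attached copies of some $\Lambda_m$ or~$\dual\Lambda_m$. The set of points led to a given copy is a finite Boolean combination of sets of levels $\delta_k<\zeta$, so it is $\bSigma^0_\zeta$. On that set, $C$ is both $\Gamma$ and~$\dual\Gamma$. By Lemma~\ref{lem:glue}(a), $C\in\Gamma\cap\dual\Gamma$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ambiguous}}
Throughout, ``hyperarithmetic'' is relative to $\Gamma$ and the code for~$B$. Fix a hyperarithmetic $\Gamma$-name and $\dual\Gamma$-name for~$B$. Let $0^k$ be the leftmost leaf. For $j\le k$, let $\Gamma^j=\Gamma_{0^j}$, let $\zeta_j=o(\Gamma^j)$, and let $X_j$ be the set of points that both names lead through~$0^j$. Put $\zeta_{-1}=1$. Then $X_0=\Baire$, and $X_j$ is $\bPi^0_{\zeta_{j-1}}$. Also $X_k=\emptyset$, since $\Gamma$ and $\dual\Gamma$ give $0^k$ different labels. We prove the following by downward induction on~$j$.

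\begin{itemize}
\item[$(*)_j$] There is a hyperarithmetic family consisting of $\bSigma^0_{\zeta_{j-1}}$ sets $V_m$ covering~$X_j$, balanced descriptions $\Lambda_m<\Gamma^j$ of level ${\ge\zeta_{j-1}}$, and names showing that $B$ is $\Lambda_m$ on $X_j\cap V_m$.
\end{itemize}

This statement is $\Pi^1_1$, by \ref{F:hyp} and Corollary~\ref{cor:compare}(b), so $\Pind$ applies. The empty family gives $(*)_k$, and $(*)_0$ is the proposition.

Let $(V_m,\Lambda_m)$ witness $(*)_{j+1}$. Let $C_n$ and $C'_n$, for $n\ge1$, be the sets that the two names use at the node~$0^j$, so that $X_{j+1}=X_j\setminus\bigcup_n(C_n\cup C'_n)$. The set $B$ is $\Gamma^j_n$ on $X_j\cap C_n$, and is $\dual\Gamma^j_n$ on $X_j\cap C'_n$. So by Lemma~\ref{lem:glue}(b), on $X_j\cap V_m$ it is
\[
\Lambda'_m=[\Lambda_m,\Gamma^j_0,\Gamma^j_1,\dots]_{\zeta_j}.
\]
We claim that $\Lambda'_m<\Gamma^j$. Since $\Lambda_m<\Gamma^{j+1}=\Gamma^j_0$, the default child of $\Lambda'_m$ is contained in the default children of both $\Gamma^j$ and~$\dual\Gamma^j$. Since $\Gamma^j$ is balanced, every other child of $\Lambda'_m$ is contained in a non-default child of each. The claim follows from Lemma~\ref{lem:glue}(b).

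The pairs $(V_m,\Lambda'_m)$, $(C_n,\Gamma^j_n)$ and $(C'_n,\dual\Gamma^j_n)$ therefore witness $(*)_j$ with $\zeta_j$ in place of $\zeta_{j-1}$. If $\zeta_j=\zeta_{j-1}$ we are done. Otherwise, add $X_j^\co$ to the cover, paired with any of these descriptions, and apply Lemma~\ref{lem:decision} to $\Gamma^j$ with $X=X_j$ and $\xi=\zeta_{j-1}$. This gives $(*)_j$, with a cover consisting of the single set~$\Baire$. \qed

\section{Borel Wadge determinacy}\label{sec:determinacy}

\subsection{Canonical sets}
For sets $E_0,E_1,\dots$, let $\bigoplus_kE_k$ be the set $E$ with $E/k=E_k$ for all~$k$.

\begin{definition}
The \emph{canonical sets} are generated from the sets $U_\Gamma$, for balanced~$\Gamma$, by forming sums $\bigoplus_kE_k$ in which $E_{2k+1}=E_{2k}^\co$.
\end{definition}

Formally, a canonical set $E$ is coded by a well-founded tree whose non-leaves have all their children, with a balanced description $\Theta_\s$ at each leaf~$\s$, so that $E/\s=U_{\Theta_\s}$. The subtree above $\tau(2k+1)$ must be the dual of the subtree above $\tau(2k)$. Being such a code is $\Pi^1_1$. Complements of canonical sets are canonical.

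\begin{lemma}\label{lem:canonical}
Let $E$ be canonical and let $B$ be Borel.
\begin{enumerate}
\item Exactly one of $E\le_LB$ and $B^\co\le_cE$ holds.
\item Exactly one of $E\le_cB$ and $B^\co\le_LE$ holds.
\end{enumerate}
In each case the first alternative holds iff II wins an explicit closed game, and her winning strategies explicitly give reductions. In particular, the second alternatives are $\Pi^1_1$.
\end{lemma}

\begin{proof}
The two alternatives together would give $E^\co\le_cE$. Let the players alternately play digits, with I starting in~(a) and II starting in~(b), until I's string is a leaf $\s$ of the tree for~$E$. If II has played $\tau$ by then, they continue with the game $G_{\Theta_\s}(B/\tau)$. The whole game is closed for~II.

A winning strategy for II yields, at each pair $(\s,\tau)$ that it reaches, a contraction reducing $E/\s$ to $B/\tau$. A winning strategy for~I yields, at each pair that it reaches, a $\Theta_\s$-name for $(B/\tau)^\co$, and so by Lemma~\ref{lem:universal} a contraction reducing $(B/\tau)^\co$ to $E/\s$. A contraction can be followed whichever player is due to move. So the winner's opening strategy, followed by these contractions, gives the first alternative if II wins and the second if I wins.
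\end{proof}

\subsection{Well-foundedness}
For canonical sets, write $E'\sqsubset E$ if both $E'$ and its complement are ${\le_c}\,E$. By Lemma~\ref{lem:canonical}, this relation is $\Pi^1_1$.

\begin{lemma}\label{lem:MM}
There is no sequence of canonical sets with $E_{n+1}\sqsubset E_n$ for all~$n$.
\end{lemma}

\begin{proof}
Suppose that there is. Using \ref{F:AC} to choose strategies in the closed games of Lemma~\ref{lem:canonical}(b), we get contractions $g^0_n$ reducing $E_{n+1}$ to~$E_n$, and $g^1_n$ reducing $E_{n+1}^\co$ to~$E_n$. For each $z\in2^\w$ there is a unique sequence of reals with $x_n=g_n^{z(n)}(x_{n+1})$ for all~$n$. The real $x_n$ depends continuously on $z(n),z(n+1),\dots$. So $Z=\{z:x_0\in E_0\}$ is Borel.

Changing the single bit $z(n)$ leaves $x_{n+1}$ fixed. It therefore changes whether $x_n\in E_n$, and hence whether $z\in Z$. By \ref{F:BP}, either $Z$ or its complement is comeagre in some cylinder~$[\nu]$. Changing bit $|\nu|$ shows that both are, which is impossible.
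\end{proof}

\subsection{Determinacy and classification}

\begin{theorem}[$\ATR+\Pind$]\label{thm:canonical}
Every Borel set $A$ is Lipschitz equivalent to a canonical set whose code is hyperarithmetic in the code for~$A$.
\end{theorem}

\begin{proof}
Take $\eta$ explicit in the code for~$A$, so that $A$ is $\bSigma^0_\xi$ for some $\xi\in\eta$. Consider the indices of hyperarithmetic codes for canonical sets $E$ with $A\le_LE$. They form a $\Pi^1_1$ set, by \ref{F:hyp} and Lemma~\ref{lem:canonical}. This set is nonempty, as $A\in[0,1]_\xi$. By \ref{F:DC} and Lemma~\ref{lem:MM}, it has a $\sqsubset$-minimal member~$E$.

We show that $E\le_LA$. If not, then $A^\co\le_cE$ by Lemma~\ref{lem:canonical}(a). There are two cases.

Suppose that $E=\bigoplus_kE_k$. All values of a contraction have the same first digit, so $A^\co\le_LE_k$ for some~$k$. Hence $A\le_LE_k^\co$. Both $E_k$ and $E_k^\co$ are summands of~$E$, so $E_k^\co\sqsubset E$. This contradicts minimality.

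Suppose that $E=U_\Gamma$. Then $A\in\Gamma\cap\dual\Gamma$, so Proposition~\ref{prop:ambiguous} gives open sets $V_m$ and descriptions $\Lambda_m<\Gamma$. Consider the minimal strings $\s$ such that $[\s]$ lies inside one of the cylinders making up some~$V_m$. They are the leaves of a well-founded tree, and for each of them we have an $m$ with $A/\s\in\Lambda_m$. Put $E'_\s=U_{\Lambda_m}$ at such a leaf. At a non-leaf~$\tau$, let $E'_\tau$ be the sum of
\[
E'_{\tau0},\ (E'_{\tau0})^\co,\ E'_{\tau1},\ (E'_{\tau1})^\co,\ \dots .
\]
The set $E'$ at the root is canonical and has a hyperarithmetic code. We have $A\le_LE'$: double each digit of the input until a leaf is reached, and then use Lemma~\ref{lem:universal}. By Lemma~\ref{lem:glue}(a), $E'\in\Gamma\cap\dual\Gamma$, so $E'\sqsubset U_\Gamma$ by Lemma~\ref{lem:universal}. This again contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
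Let $E$ be the canonical set given by Theorem~\ref{thm:canonical}.

(a) By Lemma~\ref{lem:canonical}(a), either $A\le_LE\le_LB$, and II wins, or $B^\co\le_cE\le_LA$, and I wins.

(b) We first find a balanced description. If $E=U_\Gamma$, its Wadge class is~$\Gamma$. Otherwise, let $\Theta_0,\Theta_1,\dots$ list the descriptions at the leaves of the tree for~$E$; the list is closed under duals. Put $\Gamma=[0,\Theta_0,\Theta_1,\dots]_1$. By Lemma~\ref{lem:glue}(a), $E\in\Gamma\cap\dual\Gamma$. Conversely, take a $\Gamma$-name and a $\dual\Gamma$-name for a set~$C$. No point takes the default at the root under both. So $\Baire$ has a partition into cylinders, on each of which $C$ is constant or is some~$\Theta_n$. On each piece $C$ reduces continuously to~$E$, and hence $C\le_WE$. So the Wadge class of $E$ is $\Gamma\cap\dual\Gamma$.

It remains to make a balanced $\Gamma$ acceptable. At each non-leaf~$u$ put $n_0=0$, and let $n_{j+1}\ge1$ be least such that $\Gamma_{un_{j+1}}$ contains $\dual\Gamma_{un_j}$ and one of $\Gamma_{uj},\dual\Gamma_{uj}$. There is such a child. If $\Gamma_{uj}\subseteq\dual\Gamma_{un_j}$, a copy of $\dual\Gamma_{un_j}$ will do; if not, a copy of $\dual\Gamma_{uj}$ will do, by Corollary~\ref{cor:compare}(a). Each $\Gamma_{uj}$ is then contained in $\Gamma_{un_{j+1}}$ or in $\Gamma_{un_{j+2}}$.

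At every node, replace the list of children by those numbered $n_0,n_1,\dots$. By Lemma~\ref{lem:glue}(b) and induction on the tree, no class changes, so the new description is acceptable. Since containment is $\Delta^1_1$, this induction is available and the new description is hyperarithmetic in~$\Gamma$.
\end{proof}

\begin{remark}\label{rmk:effective}
In~\cite{DGHT}, an acceptable description comes with an oracle that computes, uniformly, translations of $\Gamma_{un}$-names into $\dual\Gamma_{u(n+1)}$-names. A hyperarithmetic oracle suffices. By Corollary~\ref{cor:compare}(c), there is one that computes a $\dual\Gamma_{u(n+1)}$-name for each $U_{\Gamma_{un}}$. To translate a name, compute its parameter~$z$ in Lemma~\ref{lem:universal} and pull back along $x\mapsto\langle z,x\rangle$.
\end{remark}

\section{Constructing the true stages}\label{sec:truestages}

We now prove Proposition~\ref{prop:TS}. Fix a $\Gamma$-name, and a single presentation in which each $C_{un}$ is the union of a set $I_{un}$ of facts of rank ${<\xi_u}$.

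\subsection{Beliefs}
Well-order the facts by $<^*$, comparing first their ranks and then their numbers, and add a last element~$\top$. The symbol $<$ between facts compares them as natural numbers. For a set $F$ of facts, let $F\rest a=\{b\in F:b<^*a\}$.

We define the set $F_\s$ of facts \emph{believed} by~$\s$, by recursion on $|\s|$ and then along~$<^*$. Let $h_a(\s)$ be the number of $\rho\prec\s$ with $F_\rho\rest a\subseteq F_\s$. Put $a\in F_\s$ iff
\begin{enumerate}[label=\textup{(\roman*)}]
\item $a<h_a(\s)$; and
\item either $a$ is a cylinder containing $[\s]$, or $a$ has positive rank and no objection to $a$ is in~$F_\s$.
\end{enumerate}
By (i), only facts $a<|\s|$ need be considered, so this is a finite recursion. Condition~(i) is the device of~\cite{GT}, applied to one fact at a time.

\begin{lemma}\label{lem:drop}
If $\s\preceq\tau$ and $a$ is the $<^*$-least element of $F_\s\setminus F_\tau$, then some objection to $a$ is in~$F_\tau$. In particular $a$ has positive rank.
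\end{lemma}

\begin{proof}
Since $F_\s\rest a\subseteq F_\tau$, we have $h_a(\tau)\ge h_a(\s)>a$. So it is (ii) that fails for~$\tau$, and this cannot happen for a cylinder containing~$[\s]$.
\end{proof}

Write $\s\preceq_\xi\tau$ if $\s\preceq\tau$ and every fact of rank ${<\xi}$ in $F_\s$ is in~$F_\tau$.

\begin{lemma}\label{lem:club}
If $\s\preceq\rho\preceq_\xi\tau$ and $\s\preceq_\zeta\tau$, where $\zeta\le\xi+1$, then $\s\preceq_\zeta\rho$.
\end{lemma}

\begin{proof}
Otherwise the $<^*$-least $a\in F_\s\setminus F_\rho$ has rank ${<\zeta}$. By Lemma~\ref{lem:drop} it has an objection $b\in F_\rho$, whose rank is ${<\xi}$. Then both $a$ and $b$ are in~$F_\tau$, contrary to~(ii).
\end{proof}

Fix $x\in\Baire$, and call $\s\prec x$ \emph{true} if all the facts in $F_\s$ are true of~$x$.

\begin{lemma}\label{lem:true}
There are infinitely many true strings, and each fact true of~$x$ is believed by all but finitely many of them. If $\tau$ is true and $\s\preceq\tau$, then $\s$ is true iff $F_\s\subseteq F_\tau$.
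\end{lemma}

\begin{proof}
Call $\s\prec x$ \emph{$a$-true} if all the facts in $F_\s\rest a$ are true of~$x$. So true means $\top$-true.

(1) \emph{If $\tau$ is $a$-true and $\s\preceq\tau$, then $\s$ is $a$-true iff $F_\s\rest a\subseteq F_\tau$.} One direction is trivial. The other follows from Lemma~\ref{lem:drop}, since a fact and an objection to it are not both true. Hence, for $a$-true~$\tau$, $h_a(\tau)$ is the number of shorter $a$-true strings.

(2) \emph{For all but finitely many $b$-true~$\s$, we have $b\in F_\s$ iff $b$ is true of~$x$.} Let $b$ be true. For long $b$-true~$\s$, condition~(i) holds by~(1). So does~(ii), since any objections to~$b$ are false and so are not believed. Now let $b$ be false. If it is a cylinder, it is never believed. Otherwise it has a true objection~$c$. Since $b$-true strings are $c$-true, the long ones believe~$c$, and so do not believe~$b$.

(3) \emph{There are infinitely many $a$-true strings.} We use induction on~$a$. The first case is trivial, and the successor case follows from~(2). Let $a$ be a limit in~$<^*$, and let $m\in\w$. Choose $c<^*a$ so that every $b$ with $c\le^*b<^*a$ satisfies $b\ge m$. Let $\s$ be the $c$-true string with $h_c(\s)=m$. For each such~$b$ we have $h_b(\s)\le h_c(\s)=m\le b$, so $b\notin F_\s$. Thus $\s$ is $a$-true, and $|\s|\ge m$.

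The lemma follows from (3) and (1) for $a=\top$, together with~(2).
\end{proof}

\subsection{Guessing the leaf}
For a non-leaf $u$ and a string~$\tau$, take the shortest $\rho\preceq_{\xi_u}\tau$ such that $F_\rho$ meets some~$I_{un}$, and let $f_u(\tau)$ be the least such~$n$. If there is no such~$\rho$, let $f_u(\tau)=0$. When $\s\preceq_{\xi_u}\tau$, the two strings have the same $\preceq_{\xi_u}$-predecessors of length ${\le|\s|}$, by Lemma~\ref{lem:club}. Hence
\[
\s\preceq_{\xi_u}\tau\ \text{ and }\ f_u(\s)\ne0\quad\text{imply}\quad f_u(\tau)=f_u(\s). \tag{$\ddagger$}
\]
Let $\ell(\tau)$ be the leaf reached from the root by passing from each $u$ to its child $uf_u(\tau)$. Define
\[
\s\tleq_\xi\tau\iff\s\preceq_\xi\tau\text{, and $\ell(\s),\ell(\tau)$ do not split at a node of level ${<\xi}$}.
\]
Let $L(\s)$ consist of the positive ranks of the facts in $F_\s$ and the levels of the nodes $u\prec\ell(\s)$.

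\begin{proof}[Proof of Proposition~\ref{prop:TS}]
\ref{TS:order} The condition on leaves says that $\ell(\s)$ and $\ell(\tau)$ have the same shortest initial segment of level ${\ge\xi}$, so it is transitive. The relation $\tleq_1$ is $\preceq$ by Lemma~\ref{lem:drop}.

\ref{TS:break} The required $\beta$ is the least among the ranks of the facts in $F_\s\setminus F_\tau$ and the level of the node, if any, at which $\ell(\s)$ and $\ell(\tau)$ split.

\ref{TS:club} Lemma~\ref{lem:club} gives $\s\preceq_{\xi+1}\rho$. Suppose that $\ell(\s)$ and $\ell(\rho)$ split at a node $u$ with $\xi_u\le\xi$. Since $\s\tleq_{\xi+1}\tau$, we have $f_u(\s)=f_u(\tau)\ne f_u(\rho)$. As $\s\preceq_{\xi_u}\rho\preceq_{\xi_u}\tau$, it follows from $(\ddagger)$ that $f_u(\s)=0$ and $f_u(\rho)=0$, a contradiction.

\ref{TS:leaf} This is the definition of $\tleq_\xi$, together with $(\ddagger)$.

\ref{TS:true} Let $\tau$ be true for~$x$. If $f_u(\tau)=n\ge1$, then $F_\tau$ meets $I_{un}$, so $x\in C_{un}$. Conversely, if $x\in C_{un}$ then all long true strings believe a fact in $I_{un}$, and as the sets $C_{un}$ are disjoint they have $f_u(\tau)=n$. Only finitely many nodes lie below $\ell(x)$, so $\ell(\tau)=\ell(x)$ for all but finitely many true~$\tau$. Let $\s_0\prec\s_1\prec\cdots$ list the true strings whose leaf is $\ell(x)$. By Lemma~\ref{lem:true}, the $\tle_\infty$-predecessors of $\s_k$ are exactly $\s_0,\dots,\s_{k-1}$.
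\end{proof}

\begin{thebibliography}{DGHT24}

\bibitem[DGHT22]{DGHT}
A.~Day, N.~Greenberg, M.~Harrison-Trainor and D.~Turetsky,
\emph{An effective classification of Borel Wadge classes}, arXiv:2211.07961, 2022.

\bibitem[DGHT24]{BSL}
A.~Day, N.~Greenberg, M.~Harrison-Trainor and D.~Turetsky,
\emph{Iterated priority arguments in descriptive set theory}, Bull. Symb. Log. \textbf{30} (2024), no.~2.

\bibitem[DSR07]{DSR}
G.~Debs and J.~Saint Raymond,
\emph{Borel liftings of Borel sets: some decidable and undecidable statements}, Mem. Amer. Math. Soc. \textbf{187} (2007).

\bibitem[DFSW21]{DFSW}
D.~Dzhafarov, S.~Flood, R.~Solomon and L.~Westrick,
\emph{Effectiveness for the dual Ramsey theorem}, Notre Dame J. Form. Log. \textbf{62} (2021).

\bibitem[Fri71]{Friedman}
H.~Friedman, \emph{Higher set theory and mathematical practice}, Ann. Math. Logic \textbf{2} (1971), 325--357.

\bibitem[GT22]{GT}
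N.~Greenberg and D.~Turetsky,
\emph{Completeness of the hyperarithmetic isomorphism equivalence relation}, Bull. Symb. Log. \textbf{28} (2022).

\bibitem[Kec95]{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[KS21]{KS}
T.~Kihara and K.~Sasaki,
\emph{A syntactic approach to Borel functions: some extensions of Louveau's theorem}, arXiv:2103.02950, 2021.

\bibitem[Lou83]{Louveau}
A.~Louveau, \emph{Some results in the Wadge hierarchy of Borel sets}, Cabal Seminar 79--81, Lecture Notes in Math. 1019, Springer, 1983, 28--55.

\bibitem[LSR87]{LSR87}
A.~Louveau and J.~Saint-Raymond,
\emph{Borel classes and closed games: Wadge-type and Hurewicz-type results}, Trans. Amer. Math. Soc. \textbf{304} (1987), 431--467.

\bibitem[LSR88]{LSR88}
A.~Louveau and J.~Saint-Raymond,
\emph{The strength of Borel Wadge determinacy}, Cabal Seminar 81--85, Lecture Notes in Math. 1333, Springer, 1988, 1--30.

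\bibitem[Mon14]{Montalban}
A.~Montalb\'an, \emph{Priority arguments via true stages}, J. Symb. Log. \textbf{79} (2014), 1315--1335.

\bibitem[Sim09]{Simpson}
S.~G. Simpson, \emph{Subsystems of second order arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem[Wad83]{Wadge}
W.~W. Wadge, \emph{Reducibility and determinateness on the Baire space}, Ph.D. thesis, University of California, Berkeley, 1983.

\end{thebibliography}

\end{document}
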